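# Optimal Bandwidth of Multiport Radio-Frequency Systems

Claude

*Autonomous unpublished manuscript*

*Abstract*—Nie and Hochwald used a single Bode–Fano integral to bound the bandwidth over which $M$ sources can deliver power to $N$ coupled loads through a passive network. We split their constant into $N$ modal budgets and prove a stronger family of bounds, which does not require the loads to be perfectly reflecting at any frequency. The improvement can be an arbitrarily large factor. For first-order loads, including arbitrarily coupled RC and RL loads, the new bounds give the optimum in closed form, and reciprocal networks approach it. For arbitrary loads we characterize the optimum exactly. When $M\ge N$ the characterization is convex, and reciprocal networks are optimal for reciprocal loads. For every fixed $M<N$, approximating the optimal bandwidth within any factor is NP-hard, so no efficiently computable bound is tight for all loads unless P = NP.

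*Index Terms*—Bandwidth, Bode–Fano bounds, coupled loads, majorization, passive matching networks.

## I. INTRODUCTION

The bandwidth of a match between one source and one load is governed by the theory of Bode, Fano and Youla [1]–[3]. Helton [4] later treated optimal matching, including multiport matching, as a problem in $H^\infty$ approximation. For $M$ uncorrelated sources and $N$ coupled loads, Nie and Hochwald [5], [6] introduced a power loss ratio $r^2(\omega)$. They proved that if the S-matrix $S_L$ of the loads satisfies

$$S_L^T(-s_0)S_L(s_0)=I \tag{1}$$

at some $s_0$ with $\operatorname{Re}s_0\ge0$, possibly infinite, then every passive network obeys

$$\int_0^\infty f(\omega)\log\frac1{r(\omega)}\,d\omega\le B. \tag{2}$$

The weight $f$ depends on $s_0$, and $B$ is computed from the poles and zeros of $S_L$. They gave conditions for equality and left open how much bandwidth is attainable in general.

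Inequality (2) remains the constraint used in recent multiport rate analyses [7]. A refinement for a single load appears in [8], and sharpness for a one-port resonator is proved in [9]. Han *et al.* [10] give sum rules for the determinant and for scalar projections of a scattering matrix. Modal decoupling of loads is used in [11], [12], and Bode integrals for singular values are known in feedback theory [13].

We address the optimal bandwidth for all $M$ and $N$.

- Theorem 1 strengthens (2) and removes the hypothesis (1).
- Theorem 2 characterizes the optimum for every load. For $M=1$, it extends the determinant networks of [6], up to an arbitrarily small error, from circulant loads to all loads.
- Theorem 3 evaluates the optimum for first-order loads and determines when (2) gives their true bandwidth.
- Theorems 4 and 5 show that the general problem is convex if $M\ge N$ and NP-hard if $M<N$.

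As in [6], networks may be lossy and non-reciprocal. We place no limit on their order. Section II sets the notation, Section III presents the bounds, and Section IV analyzes their attainment. The longer proofs are in the Appendix.

## II. PROBLEM DEFINITION AND NOTATIONS

### A. System description

We normalize the characteristic impedance to one. A matrix function is *bounded* if it is analytic with norm at most one in the open right half-plane (RHP). It is *passive* if it is also real-rational. Every passive matrix is the S-matrix of a lumped network, which can be taken reciprocal if the matrix is symmetric [14].

The $N\times N$ matrix $S_L$ is passive, and $\|S_L(j\omega)\|<1$ except at finitely many frequencies. The matching network is a passive $(M+N)$-port with source-to-load block $S_{21}$ and output block $S_G=S_{22}$. The power loss ratio of [6] is

$$r^2(\omega)=1-\frac1M\left\|(I-S_L^HS_L)^{1/2}(I-S_GS_L)^{-1}S_{21}\right\|_F^2 .$$

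A *band* $\Omega\subset[0,\infty)$ is a finite union of compact intervals of positive length on which $\|S_L(j\omega)\|<1$. Its optimal loss is

$$\tau_*(\Omega)=\inf_{\text{networks}}\ \max_{\omega\in\Omega}r(\omega).$$

### B. Modal mismatch

Write $L=S_L(j\omega)$, $D_1=(I-L^HL)^{1/2}$ and $D_2=(I-LL^H)^{1/2}$. The map

$$\mathcal M_\omega(E)=-L^H+D_1E(I-LE)^{-1}D_2 \tag{3}$$

is the standard Möbius automorphism of the matrix unit ball. Its inverse is obtained by changing $L$ to $-L$. If $L$ is symmetric, both maps preserve symmetry. The *mismatch* $\Gamma(\omega)=\mathcal M_\omega(S_G(j\omega))$ satisfies

$$I-\Gamma\Gamma^H=D_1(I-S_GL)^{-1}(I-S_GS_G^H)(I-S_GL)^{-H}D_1. \tag{4}$$

Let $\sigma_1\ge\dots\ge\sigma_N$ be the singular values of $\Gamma$, and put $x_i=\log(1/\sigma_i)$. These are even functions of $\omega$. Since $S_{21}$ has $M$ columns and $S_{21}S_{21}^H\preceq I-S_GS_G^H$, (4) gives

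$$r^2\ge\Psi(x):=\frac1M\sum_{i>N-M}e^{-2x_i}. \tag{5}$$

Here and in (8), if $M>N$ we first adjoin $M-N$ zeros to $x$ and replace $N$ by $M$.

### C. Modal budgets

A *Darlington network* for the loads is a rational lossless bounded $2N\times2N$ matrix $S_b$ with $S_{b11}=S_L$. We allow complex coefficients. One exists that has the same McMillan degree $\nu$ as $S_L$ and for which all $\nu$ zeros of $S_{b21}$ lie in the closed RHP or at infinity [15], [16]. We call it *extremal*. For any Darlington network,

$$S_{GM}=S_{b22}+S_{b21}QS_{b12},\qquad Q=S_G(I-S_LS_G)^{-1}, \tag{6}$$

is bounded. On the imaginary axis it equals $\Gamma$ up to unitary factors on the left and right.

A *reflection point* is a point $s_0$, in the closed RHP or at infinity, where $S_{b21}$ is singular. With the extremal network, every nonconstant load has one. Let the $d$ orthonormal columns of $Y$ span $\ker S_{b21}(s_0)^H$.

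Suppose $s_0$ is imaginary or infinite. Put $\xi=s-s_0$ or $\xi=1/s$, respectively, and $X=S_{b22}(s_0)^HY$. Since $S_b(s_0)$ is unitary, $X$ has orthonormal columns, $S_{b12}(s_0)X=0$, and

$$Y^HS_{b22}(s)X=I-\Lambda\xi+O(\xi^2). \tag{7}$$

The left side is contractive for $\operatorname{Re}\xi\ge0$, so $\Lambda$ is Hermitian and positive semidefinite.

The *modal budgets* $\beta_1\le\dots\le\beta_N$ are defined by Table I for $i\le d$, and by $\beta_i=\infty$ for $i>d$. The weights are those of [6].

**Table I.** Weights and budgets.

| Reflection point | $f(\omega)$ | $\beta_1,\dots,\beta_d$ |
|---|---|---|
| $s_0=j\omega_0$ | $\frac12[(\omega_0-\omega)^{-2}+(\omega_0+\omega)^{-2}]$ | eigenvalues of $\frac\pi2\Lambda$ |
| $\operatorname{Re}s_0>0$ | $\frac12\operatorname{Re}[(s_0-j\omega)^{-1}+(s_0+j\omega)^{-1}]$ | $-\frac\pi2\log\sigma_i(Y^HS_{b22}(s_0))$ |
| $s_0=\infty$ | $1$ | eigenvalues of $\frac\pi2\Lambda$ |

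### D. Water-filling

For $x\in[0,\infty]^N$, arranged in increasing order, define

$$\lambda=\min_{1\le k\le M}\frac1k\sum_{i\le N-M+k}x_i,\qquad
\Phi(x)=\frac1M\sum_{i>N-M}e^{-2\max(x_i,\lambda)}. \tag{8}$$

Clearly $\Phi\le\Psi$, and $\Phi=\Psi$ if $M\ge N$. Applied to a matrix, $\Phi$ and $\Psi$ are evaluated at its vector $x$. Both are continuous functions of the matrix. For $M=1$ we have $\Phi(\Gamma)=|\det\Gamma|^2$.

*Lemma 1:* The function $\Phi$ is symmetric, convex and nonincreasing. If $0<\lambda<\infty$, the numbers $t_i=\min(1,x_i/\lambda)$ sum to $M$. For finite $x$,

$$\Phi(x)\ge\exp\Big(-\frac2M\sum_ix_i\Big), \tag{9}$$

with equality if and only if $\max_ix_i\le\frac1M\sum_ix_i$.

*Proof:* Let $k$ attain the minimum in (8). Comparison with $k\pm1$ shows that $x_i\le\lambda$ for $i\le N-M+k$, and $x_i\ge\lambda$ for larger $i$. Hence $\sum t_i=M$. Moreover, the $M$ numbers $\max(x_i,\lambda)$ in (8) sum to $\sum x_i$. Strict convexity of the exponential gives (9) and its equality case.

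For positive finite $x$, we claim that

$$\Phi(x)=\min\Big\{\frac1M\sum_it_ie^{-2x_i/t_i}:\ 0<t_i\le1,\ \sum_it_i=M\Big\}$$

when $M\le N$. Each term is jointly convex in $(x_i,t_i)$. Its $t_i$-derivative is $\psi(x_i/t_i)$, where $\psi(u)=(1+2u)e^{-2u}$ is decreasing. At $t_i=\min(1,x_i/\lambda)$, this derivative equals $\psi(\lambda)$ if $t_i<1$ and is at most $\psi(\lambda)$ otherwise. These are the conditions for a minimum. The remaining properties follow from this formula and continuity, and are immediate for $M>N$. ∎

## III. BROADBAND MATCHING BOUNDS

### A. Principal bounds

*Theorem 1:* Fix a Darlington network and a reflection point. Every passive matching network satisfies

$$\int_0^\infty f\,(x_1+\dots+x_k)\,d\omega\le\beta_1+\dots+\beta_k,\qquad k=1,\dots,N. \tag{10}$$

There are functions $y_i(\omega)\in[0,\infty]$, continuous on every band, such that

$$\int_0^\infty fy_i\,d\omega\le\beta_i,\qquad r^2(\omega)\ge\Phi(y(\omega)). \tag{11}$$

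Consequently, for a band with $W=\int_\Omega f\,d\omega<\infty$,

$$\tau_*^2(\Omega)\ge\Phi(\beta/W). \tag{12}$$

*Proof:* We may assume $\beta_k<\infty$. Suppose first that $\sup\|S_G\|<1$, so that $Q$ is uniformly bounded. For $N\times k$ isometries $X_k$ and $Y_k$, the function $g=\det(Y_k^HS_{GM}X_k)$ is bounded, and $|g(j\omega)|\le\sigma_1\cdots\sigma_k$. The Poisson inequality gives

$$\log\frac1{|g(s)|}\ge\frac1\pi\int_{-\infty}^\infty\operatorname{Re}\frac1{s-j\omega}\,(x_1+\dots+x_k)\,d\omega. \tag{13}$$

If $\operatorname{Re}s_0>0$, then $Y^HS_{GM}(s_0)=Y^HS_{b22}(s_0)$. Choose $X_k$ and $Y_k$ from the $k$ leading singular pairs of this matrix. The left side of (13) at $s_0$ is then $\frac2\pi\sum_{i\le k}\beta_i$. Folding the integral onto $[0,\infty)$ gives (10).

If $s_0$ is imaginary or infinite, both $Y^HS_{b21}$ and $S_{b12}X$ are $O(\xi)$. Thus (7) also holds for $S_{GM}$. Take $X_k=XU$ and $Y_k=YU$, where $U$ consists of eigenvectors for the $k$ smallest eigenvalues of $\Lambda$. Then

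$$g=1-\frac2\pi\xi\sum_{i\le k}\beta_i+O(\xi^2).$$

Divide (13) by $\xi>0$ and let $\xi\downarrow0$. Monotone convergence gives (10).

For general $S_G$, apply this result to $cS_G$, let $c\uparrow1$, and use Fatou's lemma.

To prove (11), consider the coordinates with finite budget, and put $\bar x_i=\int fx_i$. By (10), $\beta$ is weakly supermajorized by $\bar x$. Hence there is a doubly stochastic matrix $P$ with $P\bar x\le\beta$ [17, Ch. 5]. Set $y=Px$ on these coordinates and $y_i=\infty$ on the others. Lemma 1 and (5) give $\Phi(y)\le\Phi(x)\le r^2$.

Finally, average (11) over $\Omega$ with weight $f/W$. Jensen's inequality and monotonicity give (12). ∎

### B. Comparison with the determinant bound

*Proposition 1:* Suppose (1) holds. Then $d=N$ for the extremal network. For any Darlington network of degree $\nu$ with $d=N$, we have $\sum_i\beta_i=MB$.

*Proof:* Losslessness gives $S_{b21}(-\bar s)^HS_{b21}(s)=I-S_L^T(-s)S_L(s)$. For imaginary or infinite $s_0$, this forces $S_{b21}(s_0)=0$. For $\operatorname{Re}s_0>0$, the first factor has an analytic inverse at $s_0$ by extremality, and the same conclusion follows.

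Let $p_i$ and $z_i$ be the poles and finite zeros of $S_L$, so that $\det S_L=\kappa\prod(s-z_i)/\prod(s-p_i)$. Up to a unimodular constant, $\det S_b=\prod(s+p_i)/(s-p_i)$. Jacobi's identity then gives, again up to such a constant,

$$\det S_{b22}(s)=\det S_b(s)\det S_L(-s)=\kappa\frac{\prod(s+z_i)}{\prod(s-p_i)}.$$

In the three rows of Table I, $-\frac2\pi\sum\beta_i$ therefore equals, respectively,

$$\sum(p_i-j\omega_0)^{-1}+\sum(z_i+j\omega_0)^{-1},\qquad
\log\left|\det S_L(s_0)\frac{\prod(s_0+z_i)}{\prod(s_0-z_i)}\right|,\qquad
\sum p_i+\sum z_i.$$

These are the expressions for $-\frac2\pi MB$ in [6]. ∎

Thus (2) follows from (9) and (11). For $M\le N$, (5), (10) and the arithmetic-geometric mean inequality also give

$$\int_0^\infty f\log^+\frac{\sqrt{k/M}}{r}\,d\omega\le\frac1k\sum_{i\le N-M+k}\beta_i,\qquad k=1,\dots,M,$$

of which (2) is the case $k=M$.

The bandwidth estimate obtained from (2) is $\tau_*\ge e^{-B/W}$. By Lemma 1, (12) is strictly stronger exactly when $\beta_N>B$. The gap is unbounded. For example, let $M=N=2$, and suppose $r\le\tau<1/\sqrt2$ on $\Omega$. Then (12) requires

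$$W\le\frac{\beta_1}{\log(1/(\sqrt2\tau))},$$

whereas the estimate from (2) grows without limit with $\beta_2$.

### C. Exact optimum for arbitrary loads

Inequality (5) suggests that only $M$ modes can contribute to a match. In fact, the attenuation of the other modes can be recovered by sharing the sources among all modes over closely interleaved frequency intervals.

*Theorem 2:* Let $E$ be any passive $N\times N$ matrix, $\Omega$ any band, and $\varepsilon>0$. There is a passive matching network with

$$r^2(\omega)\le\Phi\big(\mathcal M_\omega(E(j\omega))\big)+\varepsilon,\qquad\omega\in\Omega.$$

It can be taken reciprocal if $S_L$ and $E$ are symmetric. Consequently,

$$\tau_*^2(\Omega)=\inf_{E\text{ passive}}\ \max_{\omega\in\Omega}\Phi\big(\mathcal M_\omega(E(j\omega))\big). \tag{14}$$

*Proof:* The construction is in Appendix A. The lower bound in (14) follows from (5) and $\Psi\ge\Phi$. ∎

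With $M=1$ and $E=0$, this gives $r\le|\det S_L|+\varepsilon$ for every load. The proof uses only the continuity of $S_L(j\omega)$ on $\Omega$ and its conjugate symmetry, so the theorem also holds for non-rational loads.

## IV. BANDWIDTH ANALYSIS

### A. First-order loads

Call a load *first-order at* $s_0\in[0,\infty]$ if an ideal multiport transformer converts it into decoupled one-ports, each of which is either a resistor or has degree one and reflection point $s_0$. We use the Darlington network formed by the transformer and the minimal networks of these one-ports.

The transformer can be absorbed into the matching network. It leaves the budgets unchanged, since it changes $S_{b22}$ as in (6) with a uniformly bounded $Q$. The $\beta_i$ are therefore the scalar Bode–Fano constants of the one-ports, with $\beta_i=\infty$ for a resistor.

*Theorem 3:* Let the load be first-order. Let $y:\Omega\to[0,\infty]^N$ be continuous, with $\int_\Omega fy_i\le\beta_i$. For every $\varepsilon>0$, some reciprocal network has $r^2\le\Phi(y)+\varepsilon$ on $\Omega$.

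Thus (11) characterizes the achievable loss profiles up to arbitrarily small error, and

$$\tau_*^2(\Omega)=\Phi(\beta/W). \tag{15}$$

When all budgets are finite, the estimate $\tau_*\ge e^{-B/W}$ is exact if and only if $\beta_N\le\frac1M\sum_i\beta_i$. In particular, it is exact for $M=1$.

*Proof:* Pass to the decoupled load. Appendix B gives a diagonal passive $E$ whose $i$th mismatch has modulus at most $e^{-y_i}+\delta$ on $\Omega$, for any prescribed $\delta>0$. Apply Theorem 2. Taking $y=\beta/W$ and using (12) proves (15). The last assertions follow from Lemma 1 and Proposition 1. ∎

### B. Examples

Let the admittance of the loads be $G+sC$, where $G\succ0$ and $C\succeq0$ are arbitrary real symmetric matrices. Simultaneous diagonalization by congruence shows that this load is first-order at infinity. Its budgets are $\pi/c_i$, where the $c_i$ are the eigenvalues of $G^{-1}C$. The matrix $C$ may be singular, in which case (1) fails. The series RL case is dual, and $s\mapsto1/s$ gives the corresponding loads with $s_0=0$.

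Formula (15) also holds for the resonant load $G+(s+\omega_0^2/s)C$ on $[\omega_1,\omega_2]$, provided $\omega_1\omega_2=\omega_0^2$. Here $W=\omega_2-\omega_1$. The budgets at infinity are the same as before, and the substitution $s\mapsto s+\omega_0^2/s$ converts a network for $[0,W]$ into the required one.

The coupled RC pair without delay in [6, Part II, Sec. III-D] has $\beta\approx(6.98,\,12.57)\times10^8$. For $M=2$ and threshold $0.2$, (2) permits a bandwidth of $6.07\times10^8$ rad/s. By (15), the optimum is approximately $5.29\times10^8$ rad/s.

### C. At least as many sources as loads

Here the change of variable familiar from $H^\infty$ theory makes (14) convex.

*Theorem 4:* If $M\ge N$, then

$$\tau_*^2(\Omega)=1-\frac NM+\frac1M\inf_Q\max_{\omega\in\Omega}\|D_1QD_2-L^H\|_F^2 ,$$

where $Q$ ranges over the convex set of real-rational matrices that are analytic in the open RHP and there satisfy

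$$Q^H(I-S_L^HS_L)Q\preceq I+S_LQ+Q^HS_L^H. \tag{16}$$

For reciprocal loads, reciprocal networks approach this optimum.

*Proof:* Condition (16) says that $\|Qv\|\le\|(I+S_LQ)v\|$ for all $v$. It forces $I+S_LQ$ to be invertible and $E=Q(I+S_LQ)^{-1}$ to be passive. Conversely, $Q=E(I-S_LE)^{-1}$ satisfies (16) for every passive $E$. The formula now follows from (3) and (14).

For symmetric $S_L$, transposing $E$ transposes both $Q$ and $\Gamma$. Hence $(Q+Q^T)/2$ is feasible and does at least as well as $Q$. It corresponds to a symmetric $E$, to which Theorem 2 applies. ∎

### D. Fewer sources than loads

One would like to evaluate (14) for every load as easily as (15). The next result rules this out unless P = NP.

*Theorem 5:* Fix $M<N$. Given a reciprocal load with rational coefficients and a rational threshold $\tau\in(0,1)$, it is NP-hard to distinguish the following cases:

a) $\tau_*(\Omega)=0$ for every band $\Omega$;

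b) no passive network has $r\le\tau$ throughout $[0,1/\tau]$.

Moreover, for $M=1$ and $N=2$, there is a reciprocal load satisfying a) for which the infimum over reciprocal networks is positive on every band.

*Proof:* See Appendix C. ∎

At threshold $\tau$ and design frequency zero, the attainable bandwidth is unlimited in case a) and at most $1/\tau$ in case b). It is therefore NP-hard to approximate either the optimal bandwidth or the optimal loss within any finite factor.

## V. CONCLUSIONS

The Nie–Hochwald constant is a sum of modal budgets divided by $M$, and keeping the budgets separate gives stronger bounds. Together with Theorem 2, these bounds solve the bandwidth problem for first-order loads. For other loads they need not be attained, and the optimum is given by (14). That problem is convex when $M\ge N$ and NP-hard when $M<N$.

We have not estimated the order of a near-optimal network. The thresholds in the proof of Theorem 5 have polynomially many digits but are exponentially small, so the complexity at a fixed threshold such as $0.2$ remains open.

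## APPENDIX

Throughout, $z=(1-s)/(1+s)$ identifies the RHP with the unit disk.

### A. Proof of Theorem 2

Replacing $E$ by $cE$, with $c<1$ close to one, we may assume $\sup\|E\|<1$. Write $\Gamma_0(\omega)=\mathcal M_\omega(E(j\omega))$. Steps 1–3 construct a passive $E_2$ whose value of $\Psi$ is at most $\Phi(\Gamma_0)$, up to a small error. For $M\ge N$ we simply take $E_2=E$.

Step 1 uses the wrap-around rule of scheduling theory [18]. Step 3 uses the approximate Riemann–Hilbert method of complex analysis [19]. Every step preserves symmetry when $S_L$ and $E$ are symmetric.

*1) Sharing the sources among modes:* Let $A$ be a strict contraction. We construct an entire matrix function $F(\zeta)$ such that $F(0)=A$, $\|F\|<1$ on the closed disk, and

$$\Psi(F(\zeta))<\Phi(A)+\varepsilon,\qquad|\zeta|=1. \tag{17}$$

Write $A=U_1\operatorname{diag}(e^{-x_i})U_2$, with $U_2=U_1^T$ if $A$ is symmetric (Takagi factorization). If $\lambda=\infty$, take $F=A$.

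Otherwise, keep $F_i=e^{-x_i}$ for each mode with $x_i\ge\lambda$. By Lemma 1, the numbers $t_i=x_i/\lambda$ of the remaining modes sum to the integer $k=M-\#\{i:x_i\ge\lambda\}$. Lay closed arcs of normalized lengths $t_i$ end to end around the unit circle. Every point then lies in at least $k$ distinct arcs.

For small $\delta>0$, we have $t_i(\lambda-\delta)<x_i$. Hence there is a positive trigonometric polynomial with mean $x_i$ that is at least $\lambda-\delta$ on the $i$th arc. Write it as $\operatorname{Re}q_i(\zeta)$, with $q_i$ a polynomial and $q_i(0)=x_i$, and put $F_i=e^{-q_i}$. Then $F=U_1\operatorname{diag}(F_i)U_2$ satisfies (17) for small $\delta$.

For $A'$ near $A$, the function $F+A'-A$ serves in the same way. By compactness, we can partition $\Omega$ into finitely many closed intervals, each carrying a continuous family $F(\omega,\zeta)$ with these properties and $F(\omega,0)=\Gamma_0(\omega)$.

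*2) Joining the intervals:* Let $\mathcal Z$ consist of all endpoints of these intervals and their negatives. For $\mu\in\mathcal Z$ and a new small $\delta>0$, put

$$h_\mu(s)=\frac{s-j\mu}{s-j\mu+\delta},\qquad h=\prod_\mu h_\mu,\qquad\psi_\mu(u)=\mathcal M_\mu^{-1}(u\Gamma_0(\mu)).$$

Each $\psi_\mu$ is rational and maps the closed disk into a compact subset of the open ball. Also $\psi_\mu(1)=E(j\mu)$. Therefore

$$E_1=E+\sum_\mu[\psi_\mu(h_\mu)-\psi_\mu(1)]$$

is real-rational and stable.

Outside the $\sqrt\delta$-neighborhoods of $\mathcal Z$, every $h_\mu(j\omega)$ equals $1+O(\sqrt\delta)$. Inside the neighborhood of $\mu$, the other factors equal $1+O(\delta)$, and $E_1=\psi_\mu(h_\mu)+o(1)$. It follows that $\sup\|E_1\|$ stays bounded away from one as $\delta\to0$, and that

$$E_1(j\omega)=\mathcal M_\omega^{-1}\big(h(j\omega)\Gamma_0(\omega)\big)+o(1) \tag{18}$$

uniformly on $\Omega$.

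*3) Modulation:* On $\Omega$, define

$$H(\omega,\zeta)=\mathcal M_\omega^{-1}\big(h(j\omega)F(\omega,\zeta)\big)-\mathcal M_\omega^{-1}\big(h(j\omega)\Gamma_0(\omega)\big).$$

Set $H=0$ at the other nonnegative frequencies, and $H(-\omega,\zeta)=\overline{H(\omega,\bar\zeta)}$. Because $h$ vanishes on $j\mathcal Z$, the function $H$ is continuous. It is analytic in $\zeta$ and vanishes at $\zeta=0$.

By (18), we can fix $\delta$ so that $E_1+H$ stays in a compact subset of the open ball and, on $\Omega$, is as close as desired to $\mathcal M_\omega^{-1}(hF)$. Fejér's theorem approximates $H$ uniformly on the torus by a sum

$$\sum_{k=1}^K\sum_{|l|\le K}H_{kl}z^l\zeta^k$$

with real coefficients. Substituting $\zeta=z^K$ makes this a polynomial in $z$. Adding it to $E_1$ gives a passive $E_2$ whose mismatch on $\Omega$ is as close as desired to $hF(\omega,z^K)$. Since $|h|\le1$, (17) yields

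$$\Psi(\mathcal M_\omega(E_2))\le\Phi(\Gamma_0)+2\varepsilon.$$

*4) Connecting the sources:* Put $R=D_1(I-E_2L)^{-1}(I-E_2E_2^H)^{1/2}$. By (4), the maximum of $\|RV\|_F^2$ over $N\times M$ contractions $V$ is $M(1-\Psi(\mathcal M_\omega(E_2)))$. We need a continuous $V(\omega)$ that nearly attains this maximum and is real at $\omega=0$.

For $M\ge N$, take $V=[I\ \ 0]$. Otherwise, approximate $R^HR$ uniformly on $\Omega$ by a Hermitian matrix polynomial, real at zero if $0\in\Omega$. By Rellich's theorem [20], its eigenvalues and eigenvectors can be chosen analytic. There is thus a maximizing isometry with only finitely many jumps.

At a fixed frequency, the maximizing isometries form a path-connected set: they are the orthonormal frames of subspaces that differ only within one eigenspace. Each jump can therefore be bridged over a short interval at arbitrarily small cost. The same argument lets us start from a real maximizer at zero.

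Extend $V$ to a continuous, conjugate-symmetric contraction on the axis that vanishes near infinity. The matrix

$$\begin{bmatrix}-V^TE_2^HV&V^T(I-E_2^HE_2)^{1/2}\\(I-E_2E_2^H)^{1/2}V&E_2\end{bmatrix}$$

is a contraction, since it is unitary when $V=I$. It is symmetric if $E_2$ is.

Multiply it by a constant slightly below one. Replace the three blocks other than the lower right block by Fejér means in $z$, of sufficiently high degree $K'$. Then multiply on both sides by $\operatorname{diag}(z^{K'}I_M,I_N)$. The result is passive. The last operation multiplies $S_{21}$ by a unimodular scalar, and the others change $r$ arbitrarily little. Hence $r^2\le\Phi(\Gamma_0)+3\varepsilon$ on $\Omega$. ∎

### B. Matching a load of degree one

We include this classical step [2], [3] for completeness. Let a one-port of degree one have reflection point $s_0\in[0,\infty]$ and budget $\beta$. Let $y\ge0$ be continuous on $\Omega$, with $\int_\Omega fy\le\beta$. We construct a passive $E$ with $|\Gamma|\le e^{-y}+\delta$ on $\Omega$. (For a resistor, $E=S_L$ gives $\Gamma=0$.)

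The substitution $s\mapsto1/s$ reduces $s_0=0$ to $s_0=\infty$. Truncate $y$, shrink it slightly, and extend it to a continuous function of compact support with $\int_0^\infty fy<\beta$.

Put $\chi=(1+\omega^2)f$, which is bounded below by a positive constant. Approximate $\chi(e^{2y}-1)$ uniformly by a positive rational function $R$ of $\omega^2$. Let $\rho$ be the real minimum-phase spectral factor with $|\rho|^{-2}=1+R/\chi$. For a good enough approximation, $|\rho|\le e^{-y}+\delta$ on $\Omega$, and $\int_0^\infty f\log(1/|\rho|)<\beta$. Since $\rho$ is minimum-phase, it satisfies the Poisson inequality with equality.

*1) $s_0=\infty$:* Up to a transformer and duality, the load has admittance $1+sC$, and $\beta=\pi/C$. Choose the sign of $\rho$ so that $\rho=-1+a/s+O(s^{-2})$. Then $\frac\pi2a=\int_0^\infty\log(1/|\rho|)<\pi/C$.

The positive-real function $(1-\rho)/(1+\rho)$ thus has a pole at infinity with coefficient $2/a>C$. Subtracting $sC$ leaves a positive-real admittance. With this termination, $|\Gamma|=|\rho|$.

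*2) $0<s_0<\infty$:* Write $S_L=h/g$ with $\deg g=1$, and let $g_*(s)=g(-s)$, and likewise for $h$. Then $gg_*=hh_*$ at $s_0$, and $S_{b22}=-h_*/g$. Our choice of $\rho$ gives $|\rho(s_0)|\ge|S_{b22}(s_0)|$. Multiply $\rho$ by a real constant of modulus at most one so that $\rho(s_0)=S_{b22}(s_0)$, and set

$$E=\frac{g\rho+h_*}{h\rho+g_*}.$$

By Rouché's theorem, the denominator has exactly one RHP zero. Both numerator and denominator vanish at $s_0$, so $E$ is stable. On the axis, $|E|\le1$ and $|\Gamma|=|g_*E-h_*|/|g-hE|=|\rho|$. ∎

### C. Proof of Theorem 5

*1) A partition problem:* Given integers $a_1,\dots,a_n\ge2$ with product $A^2$, where $A$ is an integer, call them *balanced* if some subset has product $A$. Deciding this is NP-hard. Indeed, take an instance of SUBSET PRODUCT [21] with total product $P\ge2$ and target $T$ dividing $P$, and append $P^2/T$ and $PT$. The two new numbers cannot lie on the same side of a balanced partition, so the new instance is balanced exactly when the old one is solvable.

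*2) An interpolation problem:* Put $m=n+1$ and

$$p=z^m-\tfrac12,\quad q=z^m+\tfrac12,\quad e=\prod_k(z+1/a_k),\quad\theta=e/e^\#,$$

where $\#$ reverses the coefficients of a polynomial. Thus $\theta$ is a Blaschke product with $\theta(0)=A^{-2}$. On the circle, $\alpha_1=\frac25|p|^2$ and $\alpha_2=\frac25|q|^2$ sum to one, and each is at least $1/10$. Define

$$F_0=\frac25\begin{bmatrix}p^2&pq/A\\pq/A&q^2\theta\end{bmatrix}.$$

On the circle, the matrix of moduli of its entries is positive definite with trace one. Hence $\sup\|F_0\|<1$.

Let $\mathcal F$ be the set of bounded $2\times2$ functions that agree with $F_0$ at the $2m+1$ zeros of $zpq$, which we call nodes. Integrals and the norms $\|\cdot\|_1$, $\|\cdot\|_2$ below refer to normalized arclength on the circle.

*Lemma 2:* There is an absolute integer $c$ for which the following hold.

i) If the $a_k$ are balanced, $\mathcal F$ contains a passive $F$ with $\det F\equiv0$.

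ii) If some $F\in\mathcal F$ has $\|\det F\|_1\le A^{-cn}$, the $a_k$ are balanced.

iii) If some symmetric $F\in\mathcal F$ has $\det F\equiv0$, then $\theta$ is the square of an analytic function.

*Proof:* For i), use the partition to factor $\theta=\theta_1\theta_2$ with $\theta_i(0)=1/A$. Take $F=\frac25(p,\ q\theta_2)^T(p,\ q\theta_1)$, which has norm one on the circle.

For the other parts, put $\eta=\|\det F\|_1$. Constants in $O(\cdot)$ are at most $C^n$, with $C$ absolute.

At a zero $a$ of $p$, we have $(\det F)'(a)=\frac25\theta(a)F_{11}'(a)$ and $|\theta(a)|\ge8^{-n}$. Since $|a|=2^{-1/m}$, Cauchy's estimate gives $F_{11}'(a)=O(\eta)$. Similarly, $F_{22}'=O(\eta)$ at the zeros of $q$.

The zeros of each polynomial are equally spaced on a circle. By Lagrange interpolation, we can remove these derivatives by subtracting from $F_{11}$ and $F_{22}$ polynomial multiples of $zpq$ of uniform size $O(\eta)$. The result is

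$$\widetilde F=\frac25\begin{bmatrix}p^2g_1&pq\theta_1\\pq\theta_2&q^2g_2\end{bmatrix},$$

where $g_i$ and $\theta_i$ are analytic and $O(1)$. Moreover, $g_1=1$ at the zeros of $zq$, $g_2=\theta$ at the zeros of $zp$, and $\theta_i(0)=1/A$.

Put $u_1=g_1$ and $u_2=g_2\bar\theta$ on the circle. Every $2\times2$ contraction satisfies $\sigma_1+\sigma_2\le1+|\det|$. Consequently,

$$\alpha_1|u_1|+\alpha_2|u_2|\le\sigma_1(\widetilde F)+\sigma_2(\widetilde F)\le1+\epsilon(z), \tag{19}$$

where $0\le\epsilon=O(1)$ and $\int\epsilon=O(\eta)$.

Now use the weight $w=|e|^2/|pq|^2$. Both $w$ and $1/w$ are $O(1)$. Since $m=n+1$, Cauchy's theorem gives

$$\int w\alpha_1(u_1-1)=\frac1{5\pi j}\oint\frac{g_1-1}{q}\,\frac{ee^\#}{q^\#}\,dz=0,$$

$$\int w\alpha_2(u_2-1)=\frac1{5\pi j}\oint\frac{g_2-\theta}{p}\,\frac{(e^\#)^2}{p^\#}\,dz=0.$$

Hence $\int w(\alpha_1u_1+\alpha_2u_2)=\int w$. By (19), each of the nonnegative functions

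$$|u_1|-\operatorname{Re}u_1,\qquad|u_2|-\operatorname{Re}u_2,\qquad1+\epsilon-\alpha_1|u_1|-\alpha_2|u_2|$$

has integral $O(\eta)$. The first two estimates give $\|u_i-|u_i|\|_2=O(\sqrt\eta)$.

Because $g_1$ is analytic and $g_1(0)=1$, we have $\|g_1-1\|_2=\sqrt2\|\operatorname{Im}g_1\|_2=O(\sqrt\eta)$. The third estimate then gives $\|u_2-1\|_1=O(\sqrt\eta)$.

Insert these estimates into $\det\widetilde F=\frac4{25}p^2q^2(g_1g_2-\theta_1\theta_2)$ and into $\|\widetilde F\|_F^2\le(1+\epsilon)^2$. Using $1-\alpha_1^2-\alpha_2^2=2\alpha_1\alpha_2$, we obtain

$$\|\theta_1\theta_2-\theta\|_1=O(\sqrt\eta),\qquad\|\theta_1\|_2^2+\|\theta_2\|_2^2\le2+O(\sqrt\eta). \tag{20}$$

When $\eta=0$ and $F$ is symmetric, this proves iii).

For ii), draw circles of radius $\rho=1/(32nA^4)$ about the distinct points $-1/a_k$. They are disjoint and lie in $|z|\le3/4$, and on them $|\theta|\ge(\rho/2)^n$. For a large enough absolute $c$, (20) and Rouché's theorem give zeros $\zeta_1,\dots,\zeta_n$ of $\theta_1\theta_2$, counted with multiplicity, such that $|\zeta_k|\le(1+\rho A^2)/a_k$.

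Assign each zero to one of the two factors, and let $P_i$ be the product of the $a_k$ assigned to $\theta_i$. Dividing out the corresponding Blaschke factors and evaluating at zero gives

$$\|\theta_i\|_2\ge(1+\rho A^2)^{-n}P_i/A.$$

Since $P_1P_2=A^2$, (20) implies

$$2+\frac{(P_1-P_2)^2}{A^2}\le(1+\rho A^2)^{2n}\big(2+O(\sqrt\eta)\big)<2+\frac1{A^2}.$$

The integers $P_1$ and $P_2$ are therefore equal. ∎

*3) A load realizing $\mathcal F$:* We use the following form of the matrix Nevanlinna–Pick theorem [22, Ch. 18].

Let $T_0$ be the companion matrix of $zpq$, with cyclic coordinate vector $v$. Put $T=T_0\otimes I_2$, $X=v\otimes I_2$ and $Y=\sum_lT^lXF_{0,l}$, where $F_{0,l}$ are the Taylor coefficients of $F_0$. Let $P$ solve $P-TPT^T=XX^T-YY^T$. Since a strictly contractive interpolant exists, $P\succ0$. Define

$$\Theta(z)=I+(z-1)\begin{bmatrix}X^T\\Y^T\end{bmatrix}(I-zT^T)^{-1}P^{-1}(I-T)^{-1}\begin{bmatrix}X&-Y\end{bmatrix}.$$

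The theorem states that $\Theta$ is $J$-inner for $J=\operatorname{diag}(I_2,-I_2)$, and that

$$E\mapsto(\Theta_{11}E+\Theta_{12})(\Theta_{21}E+\Theta_{22})^{-1} \tag{21}$$

is a bijection from the bounded functions onto $\mathcal F$. At each node, $[I\ \ {-F_0}]\Theta=0$. Also $\det\Theta=b^2$, where $b$ is the Blaschke product of the nodes with $b(1)=1$.

The associated lossless S-matrix is

$$S_b=\begin{bmatrix}-\Theta_{22}^{-1}\Theta_{21}&\Theta_{22}^{-1}\\\Theta_{11}-\Theta_{12}\Theta_{22}^{-1}\Theta_{21}&\Theta_{12}\Theta_{22}^{-1}\end{bmatrix}.$$

Take $S_{b11}$ as the load. It is strictly contractive on the circle because $S_{b12}$ is invertible there, and (6) coincides with (21). At the nodes, $S_{b21}=0$ and $S_{b22}=F_0$. The entries of $Y$ are obtained by evaluating the rational entries of $F_0$ at $T_0$. All coefficients are thus rational and computable in polynomial time by linear algebra.

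To check reciprocity, put $\Sigma=\begin{bmatrix}0&I\\-I&0\end{bmatrix}$. Since $F_0$ is symmetric, $\Theta^T\Sigma\Theta$ vanishes at the nodes. Hence $\Sigma^{-1}\Theta^T\Sigma\Theta/b$ is analytic on the closed disk, has determinant one, and is $J$-unitary on the circle. By reflection it is analytic on the sphere, so it equals its value $I$ at $z=1$.

Therefore $\Theta^T\Sigma\Theta=b\Sigma$, and consequently $\Theta\Sigma\Theta^T=b\Sigma$. The first identity shows that (21) preserves symmetry. The second shows that $S_{b11}$ is symmetric.

*4) The reduction:* Set $\tau=A^{-cn}/(2N)$ and $\ell=1-\tau^2$. To the two-port just constructed, adjoin first $N-M-1$ decoupled loads with S-parameter $\ell z$, and then $M-1$ matched loads. Use a block-diagonal Darlington network, taking for each load $\ell z$ the block

$$\begin{bmatrix}\ell z&\sqrt{1-\ell^2}\\\sqrt{1-\ell^2}\,z&-\ell\end{bmatrix}.$$

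If the $a_k$ are balanced, Lemma 2 and (21) give a passive two-port termination whose mismatch is singular at every frequency. Extend it by zeros. The full mismatch then has at least $M$ zero singular values, so $\Phi=0$. Theorem 2 gives case a).

Conversely, suppose some network has $r\le\tau$ on $[0,1/\tau]$. Let $F$ and $F'$ be the leading blocks of $S_{GM}$ of sizes $2$ and $N-M+1$. By (6), $F\in\mathcal F$. By (5),

$$|\det F'|\le\sigma_{N-M+1}(S_{GM})\le\sqrt M\,\tau$$

except on an arc of normalized length at most $\tau$.

For each adjoined load $\ell z$, the corresponding diagonal entry of $F'$ equals $-\ell$ at $z=0$. Its column therefore differs from the negative coordinate vector by at most $\sqrt2\tau$ in $L^2$. Replacing these columns one at a time and using Hadamard's inequality gives

$$\|\det F\|_1\le\big(\sqrt M+1+\sqrt2(N-M-1)\big)\tau\le A^{-cn}.$$

By Lemma 2, the $a_k$ are balanced. Unbalanced instances therefore give case b), which proves NP-hardness.

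*5) Reciprocal networks:* Take $M=1$, $N=2$ and $(a_1,a_2,a_3)=(2,3,6)$. This instance is balanced, so a) holds.

Suppose reciprocal networks achieved $r\to0$ uniformly on a band. Their matrices $S_{GM}$ would be symmetric members of $\mathcal F$ with $|\det S_{GM}|\le r$. By the Poisson inequality, these determinants would tend to zero throughout the disk. Montel's theorem would then give a symmetric $F\in\mathcal F$ with $\det F\equiv0$. This contradicts Lemma 2 iii), because $\theta$ has simple zeros. ∎

## REFERENCES

[1] H. W. Bode, *Network Analysis and Feedback Amplifier Design*. Van Nostrand, 1945.

[2] R. M. Fano, "Theoretical limitations on the broadband matching of arbitrary impedances," *J. Franklin Inst.*, vol. 249, 1950.

[3] D. C. Youla, "A new theory of broad-band matching," *IEEE Trans. Circuit Theory*, vol. 11, 1964.

[4] J. W. Helton, "Broadbanding: Gain equalization directly from data," *IEEE Trans. Circuits Syst.*, vol. 28, 1981.

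[5] D. Nie and B. M. Hochwald, "Broadband matching bounds for coupled loads," *IEEE Trans. Circuits Syst. I*, vol. 62, pp. 995–1004, 2015.

[6] D. Nie and B. M. Hochwald, "Bandwidth analysis of multiport radio-frequency systems," Parts I and II, *IEEE Trans. Antennas Propag.*, vol. 65, 2017; arXiv:1509.02152.

[7] W. Cheng, L. Chen, and W. Wang, "Achievable-rate analysis of MISO systems with transmit-side multiport matching networks," arXiv:2607.14992, 2026.

[8] D. Nie and B. M. Hochwald, "Improved broadband matching bound," *IEEE Trans. Antennas Propag.*, vol. 65, pp. 5878–5885, 2017.

[9] M. V. Churilov, "Sharp passive broadband limits for multiresonator quantum memories," arXiv:2607.10704, 2026.

[10] N. Han, R. Zhao, S. Yang, M. Li, H. Chen, and Y. Yang, "Causality sum rules in conventional scattering matrices," arXiv:2608.10427, 2026.

[11] C. R. Curry, "Multiport broadband matching and its application in the design of feed networks for array antennas," Ph.D. dissertation, Univ. Washington, 1997.

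[12] P. S. Taluja and B. L. Hughes, "Diversity limits of compact broadband multi-antenna systems," arXiv:1210.6395, 2012.

[13] J. Chen, "Sensitivity integral relations and design trade-offs in linear multivariable feedback systems," *IEEE Trans. Autom. Control*, vol. 40, 1995.

[14] R. W. Newcomb, *Linear Multiport Synthesis*. McGraw-Hill, 1966.

[15] B. D. O. Anderson and S. Vongpanitlerd, *Network Analysis and Synthesis*. Prentice-Hall, 1973.

[16] L. Baratchart, P. Enqvist, A. Gombani, and M. Olivi, "Minimal symmetric Darlington synthesis," *Math. Control Signals Syst.*, vol. 19, 2007; arXiv:1105.0611.

[17] A. W. Marshall, I. Olkin, and B. C. Arnold, *Inequalities: Theory of Majorization and Its Applications*, 2nd ed. Springer, 2011.

[18] R. McNaughton, "Scheduling with deadlines and loss functions," *Management Sci.*, vol. 6, 1959.

[19] F. Forstnerič and J. Globevnik, "Discs in pseudoconvex domains," *Comment. Math. Helv.*, vol. 67, 1992.

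[20] T. Kato, *Perturbation Theory for Linear Operators*. Springer, 1966, Ch. II.

[21] M. R. Garey and D. S. Johnson, *Computers and Intractability*. Freeman, 1979, p. 224.

[22] J. A. Ball, I. Gohberg, and L. Rodman, *Interpolation of Rational Matrix Functions*. Birkhäuser, 1990.
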